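\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm},top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{A Short Proof of Existence and Uniqueness for Reflected BSDEs Driven by $G$-Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Peng that a $G$-BSDE reflected on a lower obstacle has a unique solution. By weak compactness, their martingale condition reduces to the classical Skorohod condition under a suitably chosen probability measure. This leads to one inequality, from which uniqueness, the uniform bound for the penalized solutions and their Cauchy property all follow. The obstacle may be any element of $S_G^\beta(0,T)$, $\beta>2$. It need not be bounded from above or be an It\^o process.
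\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30

\section{Introduction}

El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{KKPPQ} introduced backward stochastic differential equations (BSDEs) whose solution is held above an obstacle $S$ by an increasing process. The Skorohod condition allows this process to grow only while the solution touches $S$, and it singles out one solution.

Under Peng's $G$-expectation \cite{P19}, the equation without obstacle ($G$-BSDE) was solved by Hu, Ji, Peng and Song \cite{HJPS}. Its solution already contains a monotone term, which also acts away from any obstacle. Li and Peng \cite{LP} (see \cite{LPSH} for the journal version with Soumana Hima) therefore defined a solution of the reflected equation as a triple $(Y,Z,A)$, with $A$ nondecreasing, such that
\begin{description}
\item[(a)] $(Y,Z,A)\in\mathcal{S}_G^\alpha(0,T)$ and $Y_t\geq S_t$ for $0\le t\le T$;
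\item[(b)] $Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg(s,Y_s,Z_s)d\langle B\rangle_s-\int_t^TZ_sdB_s+A_T-A_t$;
\item[(c)] $\{-\int_0^t(Y_s-S_s)dA_s\}_{t\in[0,T]}$ is a non-increasing $G$-martingale.
\end{description}
The space in (a) is recalled in Section 3. Their main theorem \cite[Theorems 5.1 and 5.2]{LP} gives existence and uniqueness when $S$ is bounded from above or is a $G$-It\^o process. Later work treats obstacles dominated by a generalized $G$-It\^o process (see \cite{Li}), two obstacles \cite{LS,LN}, quadratic generators \cite{CT,LLZ} and systems \cite{LL}.

The proof in \cite{LP} uses penalization. It applies It\^o's formula to an $\alpha$-th power five times, in Propositions 3.3--3.5 and Lemmas 4.1 and 4.4, and the two kinds of obstacle require different estimates. To show that the penalized solutions lie above $S$ in the limit, it uses an auxiliary family of $G$-BSDEs, the comparison theorem for $G$-BSDEs and a separate argument near time $T$. To our knowledge, later work in the $G$-framework either quotes the theorem or adapts this scheme.

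In this paper we keep the penalized equations but analyze them differently. Drop the constraint $Y\geq S$, write $(Y-S)^+$ in place of $Y-S$ in (c), and call the resulting triples \emph{relaxed solutions}. Every penalized solution is a relaxed solution. We prove that if $Y$ is a relaxed solution and $Y'$ satisfies (b), then
\begin{equation}\label{key}
\|(Y-Y')^+\|_{S_G^p}\leq C\Big\|\sup_{t\in[0,T]}(S_t-Y'_t)^+\Big\|_{L_G^\alpha},\qquad 1<p<\alpha .
\end{equation}
This inequality replaces all five computations. For two solutions it gives uniqueness. For a penalized solution and the solution without obstacle it gives the uniform bound. For two penalized solutions it gives the Cauchy property, since an average over a short time interval shows that the right-hand side tends to zero. No case distinction, auxiliary equation or external comparison theorem is needed, and the theorem is obtained for every obstacle in $S_G^\beta(0,T)$.

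The closest earlier argument is that of Matoussi, Possama\"{\i} and Zhou \cite[Section 2.5]{MPZ} for second order reflected BSDEs. They point out that the analogue of (c) becomes the Skorohod condition under an optimal measure, if there is one, and they prove uniqueness by linearizing up to a hitting time and then optimizing over measures. Their existence proof rests on dynamic programming and does not place the solution in the $G$-spaces. We use the same linearization, which is classical \cite{EPQ}. Lemma \ref{transfer} supplies an exactly optimal measure, and the resulting estimate also drives the existence proof. Measures under which a non-increasing $G$-martingale vanishes were used in stochastic control by Hu and Ji \cite{HJ}. Relaxed solutions are modelled on the classical remark that a penalized solution $Y^n$ is reflected on the lowered obstacle $S\wedge Y^n$; see for instance \cite{LX}. Two routine steps, Proposition \ref{energy} and Lemma \ref{stieltjes}, are adapted from \cite{HJPS,LP}, and we prove them in full.

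Section 2 lists the facts about $G$-expectation that we use, none of which involves reflection. Section 3 formulates the problem and proves \eqref{key}. Section 4 treats the penalized equations, and Section 5 contains the main theorem.

\section{Preliminaries}

General references for this section are \cite{DHP,HJPS,P19}. As in \cite{LP}, we take $B$ one-dimensional; see Remark \ref{dim} for higher dimensions.

\subsection{$G$-expectation}

Let $B$ be the canonical process on $\Omega_T=C_0([0,T];\mathbb{R})$ and let $\mathcal{F}_t=\sigma(B_s:s\le t)$. Fix $0<\underline{\sigma}\leq\bar{\sigma}$ and $G(x)=\frac12(\bar{\sigma}^2x^+-\underline{\sigma}^2x^-)$. We write $\hE$ and $\hE_t$ for the $G$-expectation and the conditional $G$-expectation. The space $L_{ip}(\Omega_t)$ consists of the bounded Lipschitz functions of finitely many $B_s$, $s\le t$. Its completion under $\|\zeta\|_p=(\hE[|\zeta|^p])^{1/p}$ is $L_G^p(\Omega_t)$. A process $K$ with $K_t\in L_G^1(\Omega_t)$ is a $G$-martingale if $\hE_s[K_t]=K_s$ for $s\le t$.

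\begin{theorem}[\cite{DHP}]\label{rep}
There is a weakly compact set $\cP$ of probability measures on $\Omega_T$ such that $\hE[\zeta]=\max_{P\in\cP}E_P[\zeta]$ for every $\zeta\in L_G^1(\Omega_T)$.
\end{theorem}

The maximum is attained because $P\mapsto E_P[\zeta]$ is a uniform limit of weakly continuous functions on $\cP$. For other Borel variables, $\hE$ and $\|\cdot\|_p$ are defined by the supremum over $\cP$. Quasi-surely (q.s.) means $P$-a.s.\ for every $P\in\cP$.

Write $E_t^P=E_P[\,\cdot\,|\mathcal{F}_t]$. For $P\in\cP$ and $\zeta\in L_G^1(\Omega_T)$ we have
\begin{equation}\label{dom}
E_t^P[\zeta]\leq\hE_t[\zeta],\quad P\text{-a.s.},
\end{equation}
because $E_P[\varphi(\zeta-\hE_t[\zeta])]\leq\hE[\varphi(\zeta-\hE_t[\zeta])]=0$ for all nonnegative $\varphi\in L_{ip}(\Omega_t)$.

\begin{theorem}[\cite{S11}]\label{song}
For $1\leq p<\alpha$ there is a constant $C$ such that
\[
\hE\Big[\sup_{t\in[0,T]\cap\mathbb{Q}}\hE_t[|\zeta|^p]\Big]\leq C\|\zeta\|_\alpha^p,\qquad\zeta\in L_G^\alpha(\Omega_T).
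\]
\end{theorem}

Song states this for $\zeta\in L_{ip}(\Omega_T)$, with a sum of two powers of $\|\zeta\|_\alpha$ on the right. Scaling to $\|\zeta\|_\alpha=1$ gives the form above. It extends to $L_G^\alpha(\Omega_T)$ by density for finitely many times, and then by monotone convergence.

\subsection{$G$-It\^o calculus}

For a continuous process $X$ set
\[
X^*=\sup_{t\in[0,T]}|X_t|,\qquad w(X,h)=\sup_{|t-s|\leq h}|X_t-X_s|.
\]
The spaces $M_G^p$ and $H_G^p$ are the completions of the step processes $\sum_j\zeta_j\mathbf{1}_{[t_j,t_{j+1})}$, $\zeta_j\in L_{ip}(\Omega_{t_j})$, under the norms $(\hE[\int_0^T|\eta_s|^pds])^{1/p}$ and $\|(\int_0^T|\eta_s|^2ds)^{1/2}\|_p$ respectively. The space $S_G^p$ is the completion under $\|X^*\|_p$ of the processes $\varphi(t,B_{t_1\wedge t},\dots,B_{t_k\wedge t})$ with $\varphi$ bounded and Lipschitz. We omit $(0,T)$ from the notation.

Under each $P\in\cP$, $B$ is a continuous martingale with $d\langle B\rangle_t=a_tdt$, where $\underline{\sigma}^2\leq a_t\leq\bar{\sigma}^2$, and the $G$-It\^o integrals agree with the classical ones. Hence It\^o's formula and the Doob and Burkholder--Davis--Gundy (BDG) inequalities are available under each $P$, in the augmented filtration, with constants independent of $P$.

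\begin{lemma}[{\cite[Lemma 3.2]{HJPS}}]\label{modulus}
Let $p>1$ and $X\in S_G^p$. The step approximations of $X$ on the uniform partitions of $[0,T]$ converge to $X$ in the norm $\|\cdot\|_{S_G^p}$. Equivalently, $\|w(X,h)\|_p\to0$ as $h\to0$.
\end{lemma}

In particular, $X^*\in L_G^p(\Omega_T)$ and $S_G^p\subset M_G^p$.

From now on $\beta>2$ is fixed, and $f,g:[0,T]\times\Omega_T\times\mathbb{R}^2\to\mathbb{R}$ satisfy:
\begin{description}
\item[(H1)] $f(\cdot,\cdot,y,z)$ and $g(\cdot,\cdot,y,z)$ belong to $M_G^\beta$ for all $y,z$;
\item[(H2)] $f$ and $g$ are Lipschitz in $(y,z)$, with a constant $L$ independent of $(t,\omega)$.
\end{description}

\begin{remark}\label{spaces}
We use the usual closure properties of these spaces. Let $2\le p\le\beta$, so that $M_G^\beta\subset H_G^p$. Lipschitz functions preserve $S_G^p$. If $\eta\in H_G^p$, its indefinite integrals against $dt$, $d\langle B\rangle$ and $dB$ lie in $S_G^p$. If $Y,Z\in H_G^p$, then $f(\cdot,Y,Z)$ and $g(\cdot,Y,Z)$ lie in $H_G^p$. Each property is checked on the generating processes, the last by a Lipschitz partition of unity in $(y,z)$, and extends by continuity.
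\end{remark}

\begin{theorem}[\cite{HJPS}]\label{gbsde}
Assume (H1), (H2) and $\xi\in L_G^\beta(\Omega_T)$. There is a unique triple $(Y,Z,K)$ with
\[
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg(s,Y_s,Z_s)d\langle B\rangle_s-\int_t^TZ_sdB_s-(K_T-K_t)
\]
such that $K$ is a non-increasing $G$-martingale, $K_0=0$, and $Y\in S_G^\alpha$, $Z\in H_G^\alpha$, $K_T\in L_G^\alpha(\Omega_T)$ for all $1<\alpha<\beta$.
\end{theorem}

\section{Reflected $G$-BSDEs and two a priori estimates}

Besides (H1) and (H2), we assume throughout:
\begin{description}
\item[(H3)] $S\in S_G^\beta$, $\xi\in L_G^\beta(\Omega_T)$ and $\xi\geq S_T$ q.s.
\end{description}
In \cite{LP} the obstacle is either an element of $S_G^\beta$ bounded from above, or of the form $S_0+\int b\,ds+\int l\,d\langle B\rangle+\int\sigma\,dB$ with $b,l\in M_G^\beta$ and $\sigma\in H_G^\beta$. By Remark \ref{spaces}, (H3) covers both cases.

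Let $\mathcal{S}_G^\alpha$ be the set of $(Y,Z,A)\in S_G^\alpha\times H_G^\alpha\times S_G^\alpha$ such that $A$ is continuous and nondecreasing with $A_0=0$. A \emph{solution} of the reflected $G$-BSDE is a triple satisfying (a)--(c) for some $1<\alpha\leq\beta$.

\begin{definition}
A \emph{supersolution} is a triple in $\mathcal{S}_G^\alpha$, for some $1<\alpha\le\beta$, that satisfies (b). Its \emph{deficit} is
\[
\delta(Y)=\sup_{t\in[0,T]}(S_t-Y_t)^+\in L_G^\alpha(\Omega_T).
\]
A supersolution is a \emph{relaxed solution} if $-\int_0^\cdot(Y_s-S_s)^+dA_s$ is a $G$-martingale.
\end{definition}

Thus the solutions are exactly the relaxed solutions with zero deficit. The martingale condition enters the estimates only through the following lemma.

\begin{lemma}\label{transfer}
Let $K$ be a non-increasing $G$-martingale, $t\in[0,T]$ and $\eta\in L_G^1(\Omega_t)$. Suppose that $\eta\leq0$ $P$-a.s.\ for every $P\in\cP$ with $P(K_T=K_t)=1$. Then $\eta\leq0$ q.s.
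\end{lemma}

\begin{proof}
Since $\hE_t[K_T-K_t]=0$, Theorem \ref{rep} gives $P\in\cP$ such that
\[
\hE[\eta^+]=\hE[\eta^++K_T-K_t]=E_P[\eta^+]+E_P[K_T-K_t].
\]
We have $E_P[\eta^+]\leq\hE[\eta^+]$ and $E_P[K_T-K_t]\leq0$, so both inequalities are equalities. The second shows that $K_T=K_t$ $P$-a.s. The first then gives $\hE[\eta^+]=E_P[\eta^+]=0$.
\end{proof}

Put $F_s(y,z)=f(s,y,z)+a_sg(s,y,z)$, which is Lipschitz in $(y,z)$ with constant $L(1+\bar{\sigma}^2)$. For two supersolutions $(Y,Z,A)$ and $(Y',Z',A')$ we write
\[
U=Y-Y',\qquad V=Z-Z',\qquad\Delta_s=F_s(Y_s,Z_s)-F_s(Y'_s,Z'_s).
\]
Under every $P\in\cP$,
\begin{equation}\label{diff}
dU_s=-\Delta_sds+V_sdB_s-dA_s+dA'_s,\qquad U_T=0.
\end{equation}
In this section, constants $C$ depend only on $T,L,\underline{\sigma},\bar{\sigma}$ and the exponents.

\begin{proposition}\label{main}
Let $1<p<\alpha\leq\beta$, and let $(Y,Z,A)$ and $(Y',Z',A')$ be supersolutions in $\mathcal{S}_G^\alpha$.
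\begin{description}
\item[(i)] If $(Y,Z,A)$ is a relaxed solution, then $\|(Y-Y')^+\|_{S_G^p}\leq C\|\delta(Y')\|_\alpha$.
\item[(ii)] If $-A$ is a $G$-martingale, then $Y\leq Y'$.
\end{description}
\end{proposition}

\begin{proof}
(i) Put $K=-\int_0^\cdot(Y_s-S_s)^+dA_s$ and $\delta=\delta(Y')$. Fix $t$, and let $P\in\cP$ be such that $K_T=K_t$ $P$-a.s. Define
\[
\tau=\inf\{s\geq t:Y_s\leq S_s\}\wedge T.
\]
On $[t,\tau)$ we have $Y>S$ and $K$ is constant, so $A$ is constant. At time $\tau$, either $Y_\tau\leq S_\tau$, or $\tau=T$ and $U_\tau=0$. Hence
\begin{equation}\label{tau}
A_\tau=A_t\quad\text{and}\quad U_\tau\leq\delta,\qquad P\text{-a.s.}
\end{equation}
Write $\Delta_s=\lambda_sU_s+\mu_sa_sV_s$, where, with $0/0=0$,
\[
\lambda_s=\frac{F_s(Y_s,Z_s)-F_s(Y'_s,Z_s)}{U_s},\qquad
\mu_s=\frac{F_s(Y'_s,Z_s)-F_s(Y'_s,Z'_s)}{a_sV_s}.
\]
Under $P$, let $\Gamma>0$ solve $d\Gamma_s=\Gamma_s(\lambda_sds+\mu_sdB_s)$ on $[t,T]$ with $\Gamma_t=1$. Since $|\lambda|,|\mu|\leq C$, we have $E_t^P[\sup_{s\in[t,T]}\Gamma_s^q]\leq C$ for each $q\geq1$. By \eqref{diff} and It\^o's formula,
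\[
d(\Gamma_sU_s)=\Gamma_s(V_s+\mu_sU_s)dB_s-\Gamma_sdA_s+\Gamma_sdA'_s.
\]
By \eqref{tau}, $\Gamma U$ stopped at $\tau$ is a local submartingale. It is dominated by $U^*\sup_s\Gamma_s\in L^1(P)$, so it is a submartingale. H\"older's inequality and \eqref{dom} now give
\[
U_t\leq E_t^P[\Gamma_\tau U_\tau]\leq E_t^P[\Gamma_\tau\delta]\leq C(E_t^P[\delta^p])^{1/p}\leq C(\hE_t[\delta^p])^{1/p},\quad P\text{-a.s.},
\]
where $C$ does not depend on $P$ or $t$. Lemma \ref{transfer}, applied to $\eta=(U_t^+)^p-C^p\hE_t[\delta^p]\in L_G^1(\Omega_t)$, yields
\[
(U_t^+)^p\leq C^p\hE_t[\delta^p],\quad\text{q.s.}
\]
As $U$ is continuous, (i) follows by taking the supremum over rational $t$ and using Theorem \ref{song}.

(ii) Take $K=-A$, $\tau=T$ and $\delta=0$. Then \eqref{tau} holds whenever $P(K_T=K_t)=1$, and the same argument applies.
\end{proof}

The coefficients $\lambda,\mu$ and the time $\tau$ are used under one measure at a time, so they need no quasi-continuity. The other two components are controlled by the usual energy estimate (compare \cite[Propositions 3.5 and 3.8]{HJPS}). We state it with only $A'$ on the right, so that it gives both boundedness and convergence.

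\begin{proposition}\label{energy}
Let $2\leq\alpha\leq\beta$. Any two supersolutions in $\mathcal{S}_G^\alpha$ satisfy
\[
\|Z-Z'\|_{H_G^\alpha}^2+\|A-A'\|_{S_G^\alpha}^2\leq C\|Y-Y'\|_{S_G^\alpha}\big(\|Y-Y'\|_{S_G^\alpha}+\|A'_T\|_\alpha\big).
\]
\end{proposition}

\begin{proof}
Let $u=\|U\|_{S_G^\alpha}$, $v=\|V\|_{H_G^\alpha}$ and $m=\|A'_T\|_\alpha$. Solving \eqref{diff} for $A-A'$ and using the BDG inequality, we get
\begin{equation}\label{A}
\|A-A'\|_{S_G^\alpha}\leq C(u+v).
\end{equation}
In particular $\|A_T+A'_T\|_\alpha\leq C(u+v+m)$. It\^o's formula for $U^2$ gives
\[
\underline{\sigma}^2\int_0^TV_s^2ds\leq2U^*\Big(\int_0^T|\Delta_s|ds+A_T+A'_T\Big)+2\Big|\int_0^TU_sV_sdB_s\Big|.
\]
Take the norm of $L^{\alpha/2}(P)$ and then the supremum over $P$. The H\"older and BDG inequalities give $v^2\leq Cu(u+v+m)$, and hence $v^2\leq Cu(u+m)$. Together with \eqref{A}, this is the claim.
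\end{proof}

\section{Penalization and convergence properties}

We first show that the martingale condition is stable under integration and under limits. Part (i) below is contained in \cite[Lemma 3.4]{HJPS}, and part (ii) follows the last step in the proof of \cite[Theorem 5.1]{LP}.

\begin{lemma}\label{stieltjes}
Consider pairs $(X,A)\in S_G^2\times S_G^2$ with $X\geq0$, $A$ nondecreasing and $A_0=0$.
\begin{description}
\item[(i)] If $-A$ is a $G$-martingale, so is $-\int_0^\cdot XdA$.
\item[(ii)] The pairs for which $-\int_0^\cdot XdA$ is a $G$-martingale form a closed subset of $S_G^2\times S_G^2$.
\end{description}
\end{lemma}

\begin{proof}
Fix $s<t$, let $t_i=s+i(t-s)/k$, and put $R_k=\sum_{i<k}X_{t_i}(A_{t_{i+1}}-A_{t_i})\in L_G^1(\Omega_t)$. Then
\[
\Big|\int_s^tXdA-R_k\Big|\leq w(X,T/k)A_T,
\]
so $R_k\to\int_s^tXdA$ in $L_G^1(\Omega_t)$ by Lemma \ref{modulus}. In case (i), conditioning successively at $t_{k-1},\dots,t_0$ gives $\hE_s[-R_k]=0$, and we let $k\to\infty$.

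For (ii), let $(X^n,A^n)\to(X,A)$. The same Riemann sums give
\[
\Big|\int_s^tX^ndA^n-\int_s^tXdA\Big|\leq(X^n-X)^*A_T^n+2kX^*(A^n-A)^*+w(X,T/k)(A_T^n+A_T).
\]
Apply the Cauchy--Schwarz inequality, let $n\to\infty$, and then let $k\to\infty$. The left-hand side tends to $0$ in $L_G^1$, so the identity $\hE_s[-\int_s^tX^ndA^n]=0$ passes to the limit.
\end{proof}

For $n=0,1,2,\dots$, let $(Y^n,Z^n,K^n)$ be given by Theorem \ref{gbsde} with $f(t,y,z)$ replaced by $f(t,y,z)+n(S_t-y)^+$. This generator satisfies (H1) and (H2) because $S\in M_G^\beta$. Set
\begin{equation}\label{An}
A_t^n=n\int_0^t(S_s-Y_s^n)^+ds-K_t^n.
\end{equation}
From now on, constants may also depend on the data, but not on $n$.

\begin{lemma}\label{bound}
Let $2\leq\alpha<\beta$. Each $(Y^n,Z^n,A^n)$ is a relaxed solution in $\mathcal{S}_G^\alpha$, and
\[
\|Y^n\|_{S_G^\alpha}+\|Z^n\|_{H_G^\alpha}+\|A_T^n\|_\alpha\leq C.
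\]
\end{lemma}

\begin{proof}
The triple satisfies (b) with the original $f$ and $g$, and $A^n$ is nondecreasing. By the equation and Remark \ref{spaces}, $A^n$ and $K^n$ lie in $S_G^\alpha$. Since $(Y^n-S)^+(S-Y^n)^+=0$,
\[
-\int_0^\cdot(Y^n-S)^+dA^n=\int_0^\cdot(Y^n-S)^+dK^n,
\]
which is a $G$-martingale by Lemma \ref{stieltjes}(i).

Fix $\gamma\in(\alpha,\beta)$. As $-A^0=K^0$, Proposition \ref{main}(ii) gives $Y^0\leq Y^n$. Proposition \ref{main}(i) then gives $\|Y^n-Y^0\|_{S_G^\alpha}\leq C\|\delta(Y^0)\|_\gamma$. The bounds for $Z^n$ and $A^n$ follow from Proposition \ref{energy} with $(Y',Z',A')=(Y^0,Z^0,A^0)$.
\end{proof}

The next lemma has the role of \cite[Lemma 6.1]{KKPPQ} and \cite[Lemma 4.3]{LP}. As in \cite{LP}, it relies on the modulus of continuity of $S$.

\begin{lemma}\label{deficit}
For $2\leq\alpha<\beta$, we have $\|\delta(Y^n)\|_\alpha\to0$ as $n\to\infty$.
\end{lemma}

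\begin{proof}
Extend $S$ and $Y^n$ beyond $T$ by their terminal values. Since $\xi\geq S_T$ and $K_T^n\le0$, \eqref{An} gives
\[
\int_0^\infty(S_s-Y_s^n)^+ds\leq A_T^n/n.
\]
Let $\Phi_n=(\int_0^T|F_s(Y_s^n,Z_s^n)|^2ds)^{1/2}$ and $h>0$. Because $A^n$ is nondecreasing, (b) implies that for $t\in[0,T]$ and $s\in[t,t+h]$,
\[
S_t-Y_t^n\leq w(S,h)+\sqrt{h}\,\Phi_n+(S_s-Y_s^n)^++\int_t^{s\wedge T}Z_r^ndB_r.
\]
Average over $s\in[t,t+h]$ and apply $E_t^P$, for any $P\in\cP$. The stochastic integral drops out, and we obtain
\[
(S_t-Y_t^n)^+\leq E_t^P\Big[w(S,h)+\sqrt{h}\,\Phi_n+\frac{A_T^n}{nh}\Big],\quad P\text{-a.s.}
\]
The variable in brackets does not depend on $t$. By (H1), (H2) and Lemma \ref{bound}, $\|\Phi_n\|_\alpha+\|A_T^n\|_\alpha\le C$. Doob's inequality under each $P$ therefore gives
\[
\|\delta(Y^n)\|_\alpha\leq C\Big(\|w(S,h)\|_\alpha+\sqrt{h}+\frac{1}{nh}\Big),
\]
with $C$ independent of $h$. Take $h=n^{-1/2}$ and use Lemma \ref{modulus}.
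\end{proof}

\section{Existence and uniqueness of the reflected solution}

\begin{theorem}\label{theorem}
Under (H1)--(H3), the reflected $G$-BSDE with data $(\xi,f,g,S)$ has exactly one solution $(Y,Z,A)$. It satisfies $Y\in S_G^\alpha(0,T)$, $Z\in H_G^\alpha(0,T)$ and $A\in S_G^\alpha(0,T)$ for every $2\leq\alpha<\beta$.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Two solutions lie in a common $\mathcal{S}_G^\alpha$ with $\alpha>1$, and both have zero deficit. Proposition \ref{main}(i), used in both directions, gives $Y=Y'$. By \eqref{diff}, the continuous local martingale $\int(Z-Z')dB$ then has finite variation under each $P\in\cP$, so it vanishes. Hence $Z=Z'$, and \eqref{diff} gives $A=A'$.

\emph{Existence.} Let $2\leq\alpha<\gamma<\beta$. The penalized solutions are relaxed solutions, so Proposition \ref{main}(i) and Lemma \ref{deficit} give
\[
\|Y^n-Y^m\|_{S_G^\alpha}\leq C\big(\|\delta(Y^n)\|_\gamma+\|\delta(Y^m)\|_\gamma\big)\to0,\qquad n,m\to\infty.
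\]
By Proposition \ref{energy} and Lemma \ref{bound}, $(Z^n)$ is Cauchy in $H_G^\alpha$ and $(A^n)$ is Cauchy in $S_G^\alpha$. The limit $(Y,Z,A)$ belongs to $\mathcal{S}_G^\alpha$ and does not depend on $\alpha$.

Equation (b) passes to the limit by (H2) and the BDG inequality. Since $\delta(Y)\leq\delta(Y^n)+(Y-Y^n)^*$ for every $n$, we have $\delta(Y)=0$, which proves (a). Finally, $(Y^n-S)^+\to Y-S$ and $A^n\to A$ in $S_G^2$, so Lemma \ref{stieltjes}(ii) gives (c).
\end{proof}

\begin{remark}
Proposition \ref{main}(i) also shows that $Y$ is the smallest supersolution above $S$, and that it is a Lipschitz function of the obstacle. Indeed, if $Y'$ is the solution with data $(\xi,f,g,S')$, then $\delta(Y')\leq(S-S')^*$. By symmetry, $\|Y-Y'\|_{S_G^p}\leq C\|S-S'\|_{S_G^\beta}$ for $1<p<\beta$.
\end{remark}

\begin{remark}\label{dim}
For a $d$-dimensional $B$ with non-degenerate $G$, only the notation changes. The density $a_s$ is a bounded, uniformly positive definite matrix, and $F=f+\sum_{i,j}a^{ij}g_{ij}$. In the proof of Proposition \ref{main} one takes $\mu_s=\big(F_s(Y'_s,Z_s)-F_s(Y'_s,Z'_s)\big)a_s^{-1}V_s/|V_s|^2$.
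\end{remark}

\end{document}
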